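\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\sN}{\mathsf N}
\newcommand{\sI}{\mathsf I}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\aw}{\mathrm{aw}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\res}{res}
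\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{The exact range of the van Est theorem for strict Lie 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in all degrees, Angulo's complex of a strict Lie 2-group with values in a 2-vector space, together with its van Est map. When the group of objects is connected, we determine for every representation the exact degree at which the van Est theorem fails. When the groups have finitely many components, we compute the cohomology in all degrees as a relative Lie algebra cohomology.
\end{abstract}

\maketitle

\section{Introduction}

The van Est map $\VE$ differentiates smooth cochains on a Lie group into cochains on its Lie algebra. Call a map of complexes \emph{$k$-connected} if it is bijective on cohomology in degrees $\le k$ and injective in degree $k+1$.

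\begin{theorem}[\cite{vE53}]
If a Lie group $\Gamma$ is $k$-connected, then $\VE:C(\Gamma;U)\to C(\Lie\Gamma;U)$ is $k$-connected for every finite-dimensional representation $U$.
\end{theorem}

We study the same question for a strict Lie $2$-group $\G$, with crossed module $i:G\to H$ and Lie $2$-algebra $\g_1$, represented on a $2$-vector space $\phi:W\to V$. Let $\G_p$ be the group of $p$-tuples of composable arrows, and let $\g,\h,\g_p$ be the Lie algebras of $G,H,\G_p$. Angulo \cite{A1,A2} classified extensions by $\phi$ using the spaces
\begin{equation}\label{spaces}
\begin{aligned}
C^n_\nabla(\G,\phi)&=\bigoplus_{p+q+r=n}C(\G_p^q\times G^r,W),\\
C^n_\nabla(\g_1,\phi)&=\bigoplus_{p+q+r=n}\textstyle\bigwedge^q\g_p^*\otimes\bigwedge^r\g^*\otimes W,
\end{aligned}
\end{equation}
where $W$ is replaced by $V$ when $r=0$. The differential $\nabla$ combines three standard differentials, which do not commute, with correction terms called \emph{difference maps}. Differentiation defines a map $\Phi$ from the first space to the second. The main theorem of \cite{A3}, used there to integrate Lie $2$-algebras, reads as follows.

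\begin{theorem}[\cite{A3}]\label{angulo}
If $G$ and $H$ are $k$-connected and $\Phi$ is a map of complexes in degrees $\le k+1$, then $\Phi$ is $k$-connected.
\end{theorem}

The second hypothesis is there because the difference maps of $\G$ were known only far enough to define the complex up to degree $5$, and their compatibility with $\Phi$ is proved in \cite{A3} up to degree $2$. We first remove it. A differential is \emph{admissible} if its difference maps are given by universal formulas, as in \cite{A2,A3}; see Definition~\ref{admissible}.

\begin{theorem}\label{A}
There is an admissible differential defined in all degrees, given by formula \eqref{formula}. Every admissible differential defined up to some degree extends to all degrees. Any two admissible differentials are conjugate by an automorphism $\Theta$ with $\Phi\Theta=\Phi$, and $\Phi$ is a map of complexes for each of them.
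\end{theorem}

The first hypothesis is also restrictive: for $k\ge3$ it forces $G$ and $H$ to be contractible. Our main theorem replaces it by a necessary and sufficient condition, for each representation separately. Suppose that $H$ is connected, so that $\pi_0(G)$ is abelian. Let $\sN$, $\sI$ and $\sQ$ be the kernel, image and cokernel of the map of graded vector spaces
\[
i_*:\bigoplus_{j\ge0}\pi_j(G)\otimes\R\longrightarrow\bigoplus_{j\ge0}\pi_j(H)\otimes\R .
\]
For a graded vector space $E$, let $\ord E$ be the least degree in which $E$ is nonzero, with $\ord 0=\infty$. The representation determines a cosimplicial module $M$ with $M^p\cong V^p\times W$ (Section~\ref{general}). We write $H(\g_\bullet;M)$ for the cohomology of the double complex $\bigwedge^q\g_p^*\otimes M^p$.

\begin{theorem}\label{B}
Let $H$ be connected and $G$ arbitrary. Let $\nu$ be the least of
\[
\ord\sN+\ord H(\g_\bullet;M),\qquad
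\ord\sI+\ord H(\h;W),\qquad
\ord\sQ+\ord H_\nabla(\g_1,\phi).
\]
Then $\Phi$ is $k$-connected if and only if $k<\nu$. If $\nu<\infty$, there is an exact sequence
\[
0\to H^\nu_\nabla(\G,\phi)\xrightarrow{\Phi}H^\nu_\nabla(\g_1,\phi)\to \mathsf{Ob}\to
H^{\nu+1}_\nabla(\G,\phi)\xrightarrow{\Phi}H^{\nu+1}_\nabla(\g_1,\phi),
\]
where $\mathsf{Ob}\ne0$ is the direct sum over $j$ of
\[
\Hom(\sN_j,H^{\nu-j}(\g_\bullet;M))\oplus\Hom(\sI_j,H^{\nu-j}(\h;W))\oplus\Hom(\sQ_j,H_\nabla^{\nu-j}(\g_1,\phi)).
\]
\end{theorem}

We will see that $\ord\sN\in\{0,1,\infty\}$ and $\ord\sI,\ord\sQ\in\{1,3,\infty\}$. Thus $\nu$ depends only on infinitesimal data and on the effect of $i$ on $\pi_0$, $\pi_1$ and $\pi_3$. The optimal hypotheses that are uniform in the coefficients follow.

\begin{corollary}\label{cor}
Let $H$ be connected and $k\ge0$. Then $\Phi$ is $k$-connected
\begin{enumerate}
\item for all representations if and only if $\pi_j(G)$ and $\pi_j(H)$ are torsion for $j\le k$;
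\item for all representations with $\phi$ injective if and only if $\pi_j(G)$ is torsion for $j<k$ and $\pi_j(H)$ is torsion for $j\le k$;
\item for all representations with $W=0$ if and only if $i_*$ is bijective in degrees $<k$ and surjective in degree $k$.
\end{enumerate}
\end{corollary}

We have no closed formula for the range when $H$ is disconnected. For finitely many components, however, the next theorem reduces the computation of $\Phi$ in every degree to finite-dimensional linear algebra.

\begin{theorem}\label{C}
If $G$ and $H$ have finitely many components, they have maximal compact subgroups $K_G$, $K_H$ that form a sub-$2$-group $\mathcal K$. For all $n$,
\[
H^n_\nabla(\G,\phi)\cong H^n\Cone\big(C(\g_\bullet,\mathcal K;M)\to C(\h,K_H;W)\big),
\]
and $\Phi$ is induced by the inclusion of relative Lie algebra cochains into all cochains. In particular, $H^n_\nabla(\G,\phi)$ is finite-dimensional.
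\end{theorem}

Other van Est theorems for higher groups concern different complexes. Angulo and Cueca \cite{AC} treat functions and forms on the classifying simplicial manifold of a strict Lie $2$-group. Cabrera and del Hoyo \cite{CdH} treat higher Lie groupoids under a connectivity condition on the fibres of the face maps, and Nuiten \cite{Nu} treats derived stacks. These results give sufficient conditions for an isomorphism. On the way to Theorem~\ref{B} we obtain the exact range for every simplicial Lie group with connected realization (Theorem~\ref{simplicial}). We use the levelwise van Est map, and do not compare it with the maps of those papers.

Several ideas are borrowed. The perturbation lemma is applied to van Est maps in \cite{MS,AC}, and d\'ecalage in \cite{AC,CdH}. Our uniqueness argument follows the pattern of Wall's construction \cite{Wa}. Proposition~\ref{cone} has a discrete antecedent in Paoli's exact sequence \cite{Pa}, which relates the cohomology of a crossed module to that of its classifying space. The double complex of Section~\ref{first} is van Est's, and Theorem~\ref{C} extends the theorem of van Est and Hochschild--Mostow \cite{vE55,HM}.

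Section~\ref{pre} fixes notation. Section~\ref{map} proves Theorem~\ref{A} and identifies both complexes with mapping cones. Section~\ref{theorems} proves the remaining results.

\section{Preliminaries}\label{pre}

Lie groups are finite-dimensional and second countable, $V$ and $W$ are finite-dimensional, and the homology of spaces has real coefficients. Group cochains are smooth and \emph{normalized}: they vanish when one argument is the identity. The computations of \cite{A3} use this convention too.

\subsection{Lie 2-groups and their cochains}

The group $H$ acts on $G$ on the right, with $i(g^h)=h^{-1}i(g)h$ and $g^{i(f)}=f^{-1}gf$. The group of arrows is the semidirect product of $H$ and $G$. The arrow $(g,h)=hg$ has source $h$ and target $hi(g)$. The nerve $\G_\bullet$ is a simplicial Lie group. We write its elements as $\gamma=(g_1,\dots,g_p;h)$, so that $\partial_0$ deletes $g_1$ and the final target is
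\[
t(\gamma)=h\,i(g_p\cdots g_1).
\]
The map $t$ is a homomorphism, and $t\partial_k=t$ for $k\ge1$.

A representation consists of actions of $H$ on $W$ and $V$ commuting with $\phi$, and a smooth map $\rho_1:G\to\Hom(V,W)$, such that
\begin{equation}\label{rep}
\begin{aligned}
\rho_1(gf)&=\rho_1(g)+i(g)\rho_1(f),& h\rho_1(g^h)&=\rho_1(g)h,\\
i(g)|_W&=1+\rho_1(g)\phi,& i(g)|_V&=1+\phi\rho_1(g).
\end{aligned}
\end{equation}
Put $R^0=V$ and $R^r=C^r(G;W)$ for $r>0$. Let $\delta_{(1)}$ be the group differential for $r>0$, and let $(\delta_{(1)}v)(f)=\rho_1(f)v$. This is a complex of $H$-modules for $(h\omega)(f_1,\dots,f_r)=h\,\omega(f_1^h,\dots,f_r^h)$. The summands in \eqref{spaces} are $C^{p,q}_r=C^q(\G_p;R^r)$, where $\G_p$ acts through $t$. Let $\delta$ be the group differential of $\G_p$, let $\partial=\sum(-1)^k\partial_k^*$ act on the $\G_p$-variables, and set
\[
\nabla_0=\partial+(-1)^p\big(\delta_{(1)}+(-1)^r\delta\big).
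\]

The same definitions with Chevalley--Eilenberg complexes give $\nabla_0$ on $C_\nabla(\g_1,\phi)$. There the full differential is known \cite{A1}:
\begin{gather}
\nabla=\nabla_0+\sum_{k=1}^r(-1)^{k(k-1)/2+k(r-k)}\Delta_k,\label{algnabla}\\
(\Delta_k\omega)(\Xi;Z)=\sum_{a_1<\dots<a_k}(-1)^{a_1+\dots+a_k}\,
\omega\big(\partial_0\Xi(a_1,\dots,a_k);x_{a_1},\dots,x_{a_k},Z\big).\notag
\end{gather}
Here $\Xi=(\xi_0,\dots,\xi_{q+k-1})$, the tuple $\Xi(a_1,\dots,a_k)$ omits the indicated entries, and $x_a$ is the first $\g$-coordinate of $\xi_a$. When $k=r$, the result is composed with $\phi$.

The van Est map is defined by letting $(\Phi\omega)(\xi_1,\dots,\xi_q;z_1,\dots,z_r)$ be the alternating sum, over permutations of the $\xi$'s and of the $z$'s, of
\[
\frac{\partial^{q+r}}{\partial\lambda_1\cdots\partial\lambda_{q+r}}\Big|_{\lambda=0}
\omega\big(e^{\lambda_1\xi_1},\dots,e^{\lambda_q\xi_q};e^{\lambda_{q+1}z_1},\dots,e^{\lambda_{q+r}z_r}\big).
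\]
With only one kind of variable, this formula defines the classical chain map $\VE$.

\begin{lemma}\label{taylor}
Let $\omega$ be a normalized function of $n$ group variables, and let $w_1,\dots,w_n$ be smooth group-valued functions of $\lambda\in\R^m$ with $w_j(0)=1$. Then $\omega(w_1,\dots,w_n)=O(|\lambda|^n)$, and its Taylor term of degree $n$ depends on the $w_j$ only through their differentials at $0$.
\end{lemma}

\begin{proof}
In exponential coordinates, every Taylor monomial of $\omega$ involves all $n$ variables.
\end{proof}

\begin{remark}
To pass from the conventions of \cite{A3} to ours, multiply a group cochain by $(-1)^{p(p-1)/2}$ and, if $r>0$, act on its value by $t(\gamma_1\cdots\gamma_q)$. Multiply an algebra cochain by $(-1)^{qr+q(q-1)/2}$. By Lemma~\ref{taylor}, this changes $\Phi$ only by a sign on each summand. Our signs are chosen so that $\Phi$ commutes with $\nabla$.
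\end{remark}

For a representation $U$ of $H$, let $T(U)=\bigoplus T^{p,q}_r(U)$ be the space of group cochains with values in $\mathrm{id}:U\to U$. A \emph{word} is an expression built from variables in $G$ and $H$ using products, inverses, $i$ and the action. A \emph{natural operator} $T^{p,q}_r\to T^{p',q'}_{r'}$ is a finite linear combination of operators
\[
\omega\longmapsto w_0\cdot\omega(w_1,\dots,w_{q+r})
\]
that preserves normalization, where $w_0\in H$ and the coordinates of the $w_j$ are words in the coordinates of the arguments. Identities between natural operators are meant to hold for all $\G$ and $U$.

\begin{definition}\label{admissible}
An \emph{admissible differential up to degree} $n\le\infty$ is an operator
\[
\nabla=\nabla_0+\sum_{a,b\ge1}\Delta_{a,b},\qquad \Delta_{a,b}:T^{p,q}_r\to T^{p+a,q+b}_{r+1-a-b}\ \text{ natural},
\]
defined in total degrees $\le n$, with $\nabla^2=0$ in degrees $<n$. It acts on $C_\nabla(\G,\phi)$ by the same formulas, with $\Delta_{a,b}$ followed by $\phi$ when it lands in $r=0$.
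\end{definition}

The differential of \cite{A2,A3} that defines $H^2_\nabla(\G,\phi)$ is admissible up to degree $2$.

\subsection{Simplicial Lie groups}

The total complex $\Tot\mathcal X$ of a cosimplicial complex has differential $\sum(-1)^k\partial^k+(-1)^pd$. We write $\partial^k$ and $\sigma^k$ for cofaces and codegeneracies.

A \emph{module} over a simplicial Lie group $S$ is a cosimplicial Fr\'echet space $L$ with smooth linear actions of $S_p$ on $L^p$ such that
\begin{equation}\label{module}
\gamma\cdot\vartheta_*x=\vartheta_*(\vartheta^*\gamma\cdot x)
\end{equation}
for all monotone maps $\vartheta$. It is \emph{finite-dimensional} if every $L^p$ is. Put
\[
C(S;L)=\Tot C(S_p;L^p),\qquad C(\Lie S;L)=\Tot C(\Lie S_p;L^p).
\]
These are related by $\VE$, applied levelwise. Regarding a Lie group as a constant simplicial group does not change its cohomology. The Alexander--Whitney formula in both directions gives a natural cup product $C(S;L)\otimes C(S;L')\to C(S;L\otimes L')$ for finite-dimensional $L$. The functor $C(S;-)$ is exact, because smooth maps from a manifold lift along surjections of Fr\'echet spaces \cite{Tr}.

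The realization $|S|$ is a topological group in compactly generated spaces. Its cohomology is that of $\Tot\Omega(S_p)$ \cite{BSS}.

\subsection{Some homological algebra}\label{homalg}

The cone of $f:A\to B$ is $A^{n+1}\oplus B^n$ with $d(x,y)=(-dx,fx+dy)$. We write $H(f)$ for its cohomology. Thus $f$ is $k$-connected if and only if $k<\ord H(f)$.

We use the Dold--Kan correspondence and the Eilenberg--Zilber theorem as in \cite[Ch.~8]{We}. The \emph{d\'ecalage} $\mathcal X^+$ of a cosimplicial object is $p\mapsto\mathcal X^{p+1}$, with operators $\partial^{k+1}$ and $\sigma^{k+1}$. The zeroth vertex $\mathcal X^0\to\mathcal X^+$ and the total codegeneracy $\mathcal X^+\to\mathcal X^0$ are inverse homotopy equivalences.

We also need the Eilenberg--Zilber maps explicitly. For a set $A$, let $EA$ be the simplicial set with $E_nA=A^{n+1}$. Write a simplex of $EA\times EB$ as $(z_0,\dots,z_n)$ with $z_j=(a_j,b_j)$. On normalized chains, the Alexander--Whitney map sends it to
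\[
\sum_j(a_0,\dots,a_j)\otimes(b_j,\dots,b_n).
\]
The shuffle map sends $(a_0,\dots,a_r)\otimes(b_0,\dots,b_q)$ to the signed sum of the \emph{staircases} from $(a_0,b_0)$ to $(a_r,b_q)$, that is, the paths raising one index by one at each step. The Eilenberg--Mac Lane homotopy sends $(z_0,\dots,z_n)$ to a signed sum of the simplices
\begin{equation}\label{homotopy}
\big(z_0,\dots,z_m,\ \text{a staircase from }(a_m,b_j)\text{ to }(a_j,b_n)\big),\qquad m<j\le n.
\end{equation}
The transposes $\aw$, $\sh$ and $\eta$ of these three maps satisfy \cite[Thm.~2.1a]{EM}
\begin{equation}\label{contraction}
\sh\,\aw=1,\qquad 1-\aw\,\sh=d\eta+\eta d,\qquad \sh\,\eta=0,\qquad \eta\,\aw=0.
\end{equation}

\begin{lemma}[Perturbation lemma, see \cite{Cr}]\label{hpl}
Let chain maps $\aw:T\to C$, $\sh:C\to T$ and a homotopy $\eta$ satisfy \eqref{contraction}. Suppose that $(d+\epsilon)^2=0$ on $C$ and that $\eta\epsilon$ is locally nilpotent. Put
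\begin{equation}\label{formula}
J=\sum_{a\ge0}(-\eta\epsilon)^a\,\aw,\qquad \nabla=d+\sh\,\epsilon\, J .
\end{equation}
Then $\nabla^2=0$, and $J:(T,\nabla)\to(C,d+\epsilon)$ is a quasi-isomorphism.
\end{lemma}

\section{The Complex and the van Est Map in All Degrees}\label{map}

\subsection{Coefficients in a module over the d\'ecalage}

Let $D$ be the simplicial Lie group with $D_p=\G_{p+1}$, faces $d_k=\partial_{k+1}$ and similarly shifted degeneracies. The morphism $\pi=\partial_0:D\to\G_\bullet$ has constant kernel $G$. It is split levelwise by the zeroth degeneracy, so $D_p=G\rtimes\G_p$ with $\gamma^{-1}f\gamma=f^{t(\gamma)}$. For $\gamma=(g_1,\dots,g_p;h)$,
\begin{equation}\label{faces}
d_0(f\gamma)=f\,(\partial_0\gamma)\,g_1,\qquad d_k(f\gamma)=f\,\partial_k\gamma\quad(k\ge1).
\end{equation}
All difference maps will come from the factor $g_1$.

For a finite-dimensional $D$-module $L$, set $T^{p,q}_r(L)=C^q(\G_p;C^r(G;L^p))$. Define $\nabla_0$ and $\Phi$ as before, letting the cofaces of $L$ act on values. A representation $U$ of $H$ is a constant $D$-module through $t:D\to H$, and this recovers $T(U)$.

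Placing the $\g$-arguments first, we identify $C(\Lie D;L)$ with the sum of the spaces $\bigwedge^q\g_p^*\otimes\bigwedge^r\g^*\otimes L^p$. Its differential is then \eqref{algnabla}. Indeed, the differential of the semidirect sum $\Lie D_p$ is $\delta_{(1)}+(-1)^r\delta$. Moreover $d_0\xi_a=\partial_0\xi_a+x_a$ by \eqref{faces}, and multilinear expansion of $d_0^*$ produces the $\Delta_k$ with the stated signs.

On the group side, identify $ED_p$ with $EG\times E\G_p$ by $f\gamma\leftrightarrow(f,\gamma)$. Left translation by $D_p$ acts on each factor separately. In homogeneous coordinates, $C^n(D_p;L^p)$ and $T^{p,q}_r(L)$ are the spaces of normalized equivariant smooth functions on $E_nD_p$ and on $E_rG\times E_q\G_p$, respectively. By naturality, the maps \eqref{contraction} act between these spaces.

Multiply $d$ and $\eta$ by $(-1)^p$, and let $\epsilon$ be the alternating sum of the cofaces of $C(D;L)$. Then $\eta\epsilon$ raises $p$ and preserves total degree, so it is locally nilpotent. Lemma~\ref{hpl} gives a differential $\nabla$ on $T(L)$ and a quasi-isomorphism $J:T(L)\to C(D;L)$, both natural in $L$.

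\begin{proposition}\label{decalage}
\leavevmode
\begin{enumerate}
\item $\nabla=\nabla_0+\sum_{a,b\ge1}\Delta_{a,b}$, where $\Delta_{a,b}$ raises $(p,q)$ by $(a,b)$. On $T(U)$ this differential is admissible.
\item $\Phi=\VE\circ J$. In particular, $\Phi$ is a map of complexes.
\item If $L$ is pulled back from $\G_\bullet$, then the part $r=0$ of $T(L)$ is the subcomplex $C(\G_\bullet;L)$, and $J=\pi^*$ on it.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Call a step between consecutive vertices of a simplex \emph{moving} if it changes the $\G_\bullet$-coordinate, and \emph{still} otherwise. Let $\omega\in T^{p,q}_r(L)$, and evaluate $\sh\,\epsilon(\eta\epsilon)^{a-1}\aw\,\omega$ at a point of $E_{r'}G\times E_{q'}\G_{p+a}$. The result is a combination of values of $\aw\,\omega$ on simplices obtained from staircases by applying the $d_k$ and \eqref{homotopy} alternately.

A staircase has at most $q'$ moving steps. Each $d_k$ preserves still steps, and \eqref{homotopy} does not increase the number of moving steps. On the other hand, $\aw\,\omega$ vanishes unless the last $q$ steps all move. So only $q'\ge q$ contributes.

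Suppose that $q'=q$. In a nondegenerate simplex \eqref{homotopy}, the step after $z_m$ moves and is followed later by a still step. If such a simplex has at most $q$ moving steps, its last $q$ steps cannot all move. Hence the terms with $a\ge2$ vanish. For $a=1$, only the staircase taking all its $G$-steps first contributes. Taking its initial $\G_\bullet$-coordinate to be $1$ and using \eqref{faces}, we obtain $\partial\omega$. Finally, all the maps involved are given by words.

(2) In inhomogeneous coordinates, $\sh\,\omega$ is the signed sum of the values of $\omega$ on the shuffles of $(f_1,\dots,f_r)$ and $(\gamma_1,\dots,\gamma_q)$, with each $f_j$ conjugated by the product of the $\gamma$'s preceding it. By Lemma~\ref{taylor}, these conjugations do not affect $\Phi$. Shuffles are coset representatives for $S_r\times S_q$ in $S_{r+q}$, so $\Phi\,\sh=\VE$. By \eqref{contraction}, $\sh\,J=1$. Thus $\Phi=\Phi\,\sh\,J=\VE\,J$.

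(3) Here $G$ acts trivially. So for $r=0$ we have $\delta_{(1)}=0$ and $\aw=\pi^*$, whence $\eta\epsilon\,\aw=\eta\,\aw\,\partial=0$.
\end{proof}

\subsection{Coefficients in a 2-vector space}\label{general}

Let $\mathcal E$ be the $2$-vector space $\phi^*:V^*\to W^*$. Its arrow $(\alpha,\lambda)$ has source $\lambda$ and target $\lambda+\alpha\phi$. By \eqref{rep}, the formulas
\[
(\alpha,\lambda)h=(\alpha h,\lambda h),\qquad
(\alpha,\lambda)g=\big(\alpha+(\lambda+\alpha\phi)\rho_1(g),\lambda\big)
\]
define a right action that is a functor $\mathcal E\times\G\to\mathcal E$; it is the transposed representation. Taking nerves and dualizing gives a $\G_\bullet$-module $M$ with $M^p=(\mathcal E_p)^*$. Its normalized complex is $W\to V$ in degrees $0$ and $1$.

The d\'ecalage $M^+$ is a $D$-module. Let $\iota:W\to M^+$ be dual to the final target $\mathcal E_{p+1}\to W^*$. Let $\kappa:M^+\to V$ be dual to the inclusion of $V^*=\ker\partial_0$ in $\mathcal E_{p+1}$. Both are maps of $D$-modules, and
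\[
0\to M\xrightarrow{\partial^0}M^+\xrightarrow{\kappa}V\to0
\]
is exact. An element $f\in G\subset D_p$ moves $x\in\mathcal E_{p+1}$ by $t(x)\rho_1(f)\in\ker\partial_0$. Therefore
\begin{equation}\label{iotakappa}
\kappa\iota=\phi,\qquad f-1=\iota\,\rho_1(f)\,\kappa\quad\text{on }M^+ .
\end{equation}

The units $H\to\G_\bullet$ and the total codegeneracy $M\to M^0=W$ define restriction maps
\[
\res:C(\G_\bullet;M)\to C(H;W),\qquad \res:C(\g_\bullet;M)\to C(\h;W).
\]

\begin{proposition}\label{cone}
With the differential of Proposition~\ref{decalage}, $C_\nabla(\G,\phi)$ is a complex and $\Phi$ is a map of complexes. There are chains of quasi-isomorphisms from $C_\nabla(\G,\phi)$ and $C_\nabla(\g_1,\phi)$ to the cones of the two restriction maps, and they carry $\Phi$ to $\VE$.
\end{proposition}

\begin{proof}
By Proposition~\ref{decalage}(3), $C(\G_\bullet;M)$ is a subcomplex of $T(M^+)$. The map $\kappa$ identifies the part $r=0$ of the quotient with $V$-valued cochains. Define
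\[
j:C_\nabla(\G,\phi)\longrightarrow T(M^+)/C(\G_\bullet;M)
\]
to be the identity for $r=0$ and $\iota$ for $r>0$. It commutes with $\nabla$. For $r>0$ this follows from naturality in $L$ and $\kappa\iota=\phi$. For $r=0$ only $\nabla_0$ acts, and it follows from the second identity in \eqref{iotakappa} and the fact that $\kappa$ is a module map. Since $j$ is injective, $\nabla^2=0$.

The cokernel of $j$ is the sum of the $T^{p,q}_r(M^+/\iota W)$ with $r>0$. Filter it by $q$. The associated graded differential is $\partial\pm\delta_{(1)}$. For fixed $q$ and $r$, the $\partial$-complex comes from the tensor product of a cosimplicial vector space with the acyclic one $M^+/\iota W$. It is acyclic by the Eilenberg--Zilber theorem. Hence $j$ is a quasi-isomorphism.

We now have quasi-isomorphisms
\begin{align*}
C_\nabla(\G,\phi)&\xrightarrow{\ Jj\ }C(D;M^+)/C(\G_\bullet;M)\\
&\longleftarrow\Cone\big(C(\G_\bullet;M)\to C(D;M^+)\big)\longrightarrow\Cone(\res).
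\end{align*}
The last one is given by the total codegeneracy on the d\'ecalage of $p\mapsto C(\G_p;M^p)$. The same argument applies to Lie algebras, with $J$ replaced by the identity. By Proposition~\ref{decalage}(2), $\VE\,Jj=j\Phi$. So $\Phi$ is a chain map, and the two chains are compatible with differentiation.
\end{proof}

\subsection{Other choices of difference maps}

\begin{lemma}\label{models}
If $\theta$ is a natural operator on $T^{p,q}_r$ with $r\ge1$ and $\theta\delta_{(1)}=0$, then $\theta=\beta\delta_{(1)}$ for a natural operator $\beta$ on $T^{p,q}_{r+1}$.
\end{lemma}

\begin{proof}
Let $F$ be the free group with a generator $x_k$ for each $H$-coordinate, and a generator $y_l$ for each $G$-coordinate, of the arguments of $\theta\omega$. The normal closure $F'$ of the $y_l$ is free on their conjugates by words in the $x_k$. It follows that any choice of coordinates in a crossed module extends uniquely to a morphism from the crossed module $\mathcal F=(F'\hookrightarrow F)$. Thus words are elements of $\mathcal F$, and the operators on $T^{p,q}_r$ given by words form the space
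\[
\R[F]\otimes\overline\R[\mathcal F_p]^{\otimes q}\otimes\overline\R[F']^{\otimes r},\qquad \overline\R[\Gamma]=\R[\Gamma]/\R1 .
\]
Distinct elements give distinct operators: since $F$ is residually finite, they are distinguished by a finite quotient of $\mathcal F$ with the regular representation.

Precomposition with $\delta_{(1)}$ is the normalized bar differential of $F'$ with coefficients in copies of $\R[F]$. This module is free over $F'$, so the bar complex is exact for $r\ge1$. We obtain $\beta$, given by words. To make its values normalized, compose it with $\prod_k(1-e_k)$, where $e_k$ sets the $k$th argument equal to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\nabla$ be the differential constructed above, and let $\nabla'$ be admissible up to degree $n$. We construct natural operators $\Theta_m$ in total degree $m$ such that $\nabla'\Theta_m=\Theta_{m+1}\nabla$ for $m\le n$, and such that every component of $\Theta_m-1$ raises both $p$ and $q$.

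Start with $\Theta_0=1$. Given $\Theta_m$, put $\theta=\nabla'\Theta_m-\nabla$. Then $\theta\nabla=0$, and the components $\theta_{a,b}$ of $\theta$ have $a,b\ge1$. In particular they lower $r$, so they vanish for $r=0$. All terms of $\nabla$ other than $\pm\delta_{(1)}$ raise $p+q$. Hence the components with $a+b$ minimal satisfy $\theta_{a,b}\delta_{(1)}=0$. By Lemma~\ref{models}, we can remove them by subtracting operators $\beta_{a,b}\nabla$ from $\theta$. This preserves the stated properties of $\theta$ and increases the minimal $a+b$. After finitely many steps we get $\theta=\beta\nabla$, and we set $\Theta_{m+1}=1+\beta$.

Put $\Theta_m=1$ for $m>n+1$. As $\Theta-1$ lowers $r$ by at least $2$, $\Theta$ is invertible. Then $\Theta\nabla\Theta^{-1}$ is an admissible extension of $\nabla'$ to all degrees, which we again call $\nabla'$.

Let $\Theta$ act on $C_\nabla(\G,\phi)$, inserting $\phi$ in the components of $\Theta-1$ that land in $r=0$. The relation $\nabla'\Theta=\Theta\nabla$ persists. Indeed, the map $T(W)\to C_\nabla(\G,\phi)$ given by $\phi$ for $r=0$ and the identity for $r>0$ commutes with all three operators, which settles the case $r>0$. For $r=0$ we have $\nabla'=\nabla$, and $\Theta$ is the identity for $r\le1$.

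Finally, a component of $\Theta-1$ raising $p$ by $a\ge1$ turns a cochain in $q+r$ variables into one in $q+r-a$ variables. By Lemma~\ref{taylor} the result vanishes to order $q+r$ at the identity, so $\Phi$ kills it. Thus $\Phi\Theta=\Phi$, and Proposition~\ref{cone} completes the proof.
\end{proof}

\section{Van Est Type Theorems}\label{theorems}

By Proposition~\ref{cone}, $\Phi$ is built from the van Est maps of two simplicial Lie groups, $\G_\bullet$ and $H$. We first filter the cone of each by the homology of its realization. We then show that the lowest terms of the filtration survive.

\subsection{First approximation: one simplicial Lie group}\label{first}

For a Lie group $\Gamma$ and a finite-dimensional representation $U$, let
\[
\mathcal A=\Tot C^q(\Gamma;\Omega^s(\Gamma,U)),
\]
where $\Gamma$ acts by left translation and on $U$. It contains $C(\Gamma;U)$ as the cochains with values in constant functions. It also contains $C(\Lie\Gamma;U)$ as the invariant forms. The second inclusion is a quasi-isomorphism, because each $\Omega^s(\Gamma,U)$ is coinduced from the trivial group.

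Applying $\VE$ in the $q$-direction maps $\mathcal A$ to $C(\Lie\Gamma\oplus\Lie\Gamma;C^\infty(\Gamma,U))$. The second summand acts here by left-invariant vector fields. Evaluation at $1$ is equivariant for the diagonal subalgebra. Restricting to the diagonal and evaluating therefore gives a chain map
\begin{equation}\label{Psi}
\Psi:\mathcal A\to C(\Lie\Gamma;U),
\end{equation}
natural in $(\Gamma,U)$. It equals $\VE$ on the first subcomplex and the identity on the second. So $\Psi$ is a quasi-isomorphism, and $\Cone(\VE)$ is naturally quasi-isomorphic to
\[
\mathcal A/C(\Gamma;U)=\Tot C(\Gamma;U\otimes\overline\Omega(\Gamma)),\qquad\overline\Omega=\Omega/\R .
\]

Now let $S$ be a simplicial Lie group with $|S|$ connected, and let $L$ be a finite-dimensional module. Apply the Dold--Kan functor to each complex $\overline\Omega(S_p)$, and take the diagonal of the resulting bicosimplicial space. This is an $S$-module $\cO=\cO_S$. The preceding paragraph and the Eilenberg--Zilber theorem give natural identifications
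\begin{equation}\label{conemodel}
\Cone(\VE)\simeq C(S;L\otimes\cO),\qquad H^b(\cO)=\Hom(\widetilde H_b|S|,\R).
\end{equation}
Coboundaries in $\cO$ are the cocycles with vanishing periods, so they form a closed subspace. By the open mapping theorem, $H^b(\cO)$ is topologically a product of countably many lines.

Let $\cO_{\le b}$ be the cosimplicial subspace generated by the $\cO^p$ with $p\le b$. It is a submodule by \eqref{module}. If $O^\bullet$ is the normalized complex of $\cO$, then that of $\cO_{\le b}$ is $O^0\to\dots\to O^b\to\partial O^b$. In particular, $\cO_{\le b}$ is closed.

\begin{lemma}\label{graded}
Cup product gives a natural chain map
\[
\Hom\big(\widetilde H_b|S|,C(S;L)\big)\longrightarrow C(S;L\otimes\cO_{\le b}/\cO_{\le b-1})
\]
that raises degrees by $b$ and is bijective on cohomology.
\end{lemma}

\begin{proof}
The module $\mathcal L=\cO_{\le b}/\cO_{\le b-1}$ vanishes below level $b$. Its normalized complex is $O^b/\partial O^{b-1}\to\partial O^b$. Let $\mathcal H\subset\mathcal L$ be the cosimplicial subspace generated by $H^b(\cO)\subset\mathcal L^b$.

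We claim that $S$ fixes $\mathcal H$ pointwise. For $z\in H^b(\cO)$ and $\beta\in S_{b+1}$,
\[
0=\beta\sum_k(-1)^k\partial^kz=\sum_k(-1)^k\partial^k(\partial_k\beta\cdot z).
\]
Applying $\sigma^j$ and using $\mathcal L^{b-1}=0$ gives $\partial_j\beta\cdot z=\partial_{j+1}\beta\cdot z$. For $\beta=s_0\gamma$ we obtain $\gamma z=(s_0\partial_b\gamma)z$. Iterating $b$ times shows that $\gamma\in S_b$ acts on $z$ as its zeroth vertex does. An element of $S_0$ acts on $H^b(\cO)$ by translation of the connected group $|S|$, hence trivially. The claim follows from \eqref{module}.

The normalized complex of $\mathcal L/\mathcal H$ consists of a single topological isomorphism. It remains acyclic after taking smooth maps from a manifold. The Eilenberg--Zilber theorem, applied for each fixed $q$, shows that $C(S;L\otimes\mathcal L/\mathcal H)$ is acyclic. Since $\mathcal H$ has trivial action and normalized complex $H^b(\cO)$ in degree $b$, the same theorem shows that the cup product
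\[
\Hom(\widetilde H_b|S|,C(S;L))=C(S;L\otimes H^b(\cO))\longrightarrow C(S;L\otimes\mathcal H)
\]
is bijective on cohomology.
\end{proof}

\begin{theorem}\label{simplicial}
Let $S$ be a simplicial Lie group with $|S|$ connected, and let $L$ be a finite-dimensional module. Then $\VE:C(S;L)\to C(\Lie S;L)$ is $k$-connected if and only if
\[
k<\ord\widetilde H_\bullet|S|+\ord H(S;L).
\]
\end{theorem}

\begin{proof}
Call the two summands $c$ and $m$. The filtration of \eqref{conemodel} by the $\cO_{\le b}$ is finite in each degree. By Lemma~\ref{graded}, the quotients with $b<c$ are acyclic. The cohomology of the quotient with $b=c$ starts exactly in degree $c+m$, and the later quotients have none in degrees $\le c+m$. Hence $\ord H(\VE)=c+m$.
\end{proof}

For the pair $(\G_\bullet,H)$, several filtration levels can contribute to the lowest degree, and we must rule out cancellation. For a cocycle $\theta\in C^b(S;\cO)$, let $\ev\theta\in\widetilde H^b|S|$ be the class of its component with $q=0$.

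\begin{lemma}\label{transgression}
There is a natural map $\chi:\widetilde H^{b+1}(B|S|)\to H^b(S;\cO)$ such that $\ev\circ\chi$ is the cohomology suspension.
\end{lemma}

\begin{proof}
The nerves of the action groupoids of $S_p$ on itself and on a point give a map of bisimplicial manifolds
\[
E_{p,q}=S_p^q\times S_p\longrightarrow B_{p,q}=S_p^q .
\]
Its realization is the universal bundle of $|S|$. Consider the total de Rham complexes, normalized in $q$. Restriction of forms to the fibres is a chain map
\[
\Omega(E)/\Omega(B)\longrightarrow\Tot C(S_p;\overline\Omega(S_p))\simeq C(S;\cO).
\]
Since $|E|$ is contractible, the $b$th cohomology of the source is $\widetilde H^{b+1}(B|S|)$. A class is represented there by a primitive of its pullback to $E$. The component $q=0$ is the restriction of this primitive to the fibre, which is by definition the suspension.
\end{proof}

\subsection{Second approximation and the main theorem}

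Assume that $H$ is connected. Put $X=|\G_\bullet|$, let $u:H\to X$ be the inclusion, and let $u_b:\widetilde H_bH\to\widetilde H_bX$ be the induced maps.

The nerve $\G_\bullet$ is the bar construction for the action of $G$ on $H$ through $i$, so $X=H\times_GEG$. Thus $X$ is connected, and the abelian group $\pi_1X$ maps onto $\pi_0G$. The homotopy sequence of the principal $G$-bundle $H\times EG\to X$ gives exact sequences
\begin{equation}\label{homotopygroups}
0\to\sI_j\to\pi_j(H)\otimes\R\to\sQ_j\to0,\qquad
0\to\sQ_j\to\pi_j(X)\otimes\R\to\sN_{j-1}\to0 .
\end{equation}

\begin{lemma}\label{topology}
\leavevmode
\begin{enumerate}
\item $\ord\sN\in\{0,1,\infty\}$ and $\ord\sI,\ord\sQ\in\{1,3,\infty\}$.
\item The first nonzero $\ker u_b$ is $\sI_b$, for $b=\ord\sI$. The first nonzero $\im u_b$ is $\sQ_b$, for $b=\ord\sQ$. The first nonzero $\coker u_b$ is $\sN_{b-1}$, for $b=\ord\sN+1$.
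\item If $b\ge2$, every linear functional on one of these three spaces is induced by the suspension of a class $c$. In the first case $c\in H^{b+1}(BH)$. In the other two $c\in H^{b+1}(BX)$, and in the third $c$ restricts to zero on $BH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H'$ be the connected normal subgroup of the universal cover $\widetilde H$ with Lie algebra $di(\g)$, and put $Q=\widetilde H/H'$. Connected normal Lie subgroups of simply connected Lie groups are closed and simply connected \cite{Ho}. So the universal cover of the identity component of $G$ maps onto $H'$ with kernel a central vector group. In positive degrees, the rational homotopy of a Lie group lies in odd degrees. Hence, for $j\ge2$,
\[
\sN_j=0,\qquad \sI_j=\pi_j(H')\otimes\R,\qquad\sQ_j=\pi_j(Q)\otimes\R .
\]
A simply connected Lie group has $\pi_2=0$, and is either contractible or has infinite $\pi_3$. This proves (1).

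(2) The real homology of a connected topological group is the enveloping algebra of its real homotopy Lie algebra \cite[Appendix]{MM}. By symmetrization it is naturally isomorphic, as a graded vector space, to $\Sym(\pi_\bullet\otimes\R)$. So $u_*$ is the composite
\[
\Sym(\pi_\bullet(H)\otimes\R)\twoheadrightarrow\Sym\sQ\hookrightarrow\Sym(\pi_\bullet(X)\otimes\R),
\]
and (2) follows from \eqref{homotopygroups}.

(3) Up to sign, the suspension of $c$ pairs with $\pi_bX$ as $c$ pairs with $\pi_{b+1}BX$. For a connected Lie group $\Gamma$, the algebra $H^\bullet(B\Gamma)$ is polynomial on even generators, whose suspensions generate $H^\bullet(\Gamma)$ \cite{Bo}. So every functional on $\pi_b(\Gamma)\otimes\R$ comes from $H^{b+1}(B\Gamma)$. This settles the first case.

For the second, let $\overline Q$ be the quotient of $Q$ by its centre. The action of $H$ on $\h/di(\g)$ gives a homomorphism $H\to\overline Q$. Differentiating
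\[
i(g)^{-1}h^{-1}i(g)h=i(g^{-1}g^h)
\]
at $h=1$ shows that it kills $i(G)$. It therefore extends to $\G_\bullet$, and so to $X$. The centre of $Q$ is an abelian Lie group, so $\pi_bQ\to\pi_b\overline Q$ is injective for $b\ge2$. We may thus pull back $c$ from $B\overline Q$.

In the third case, $b=2$ and $\sN_0=0$ by (1). By Whitehead's exact sequence \cite{Wh}, the kernel of the Hurewicz map $\pi_3(BX)\otimes\R\to H_3(BX)$ is spanned by Whitehead products of elements of $\pi_2(BX)\otimes\R$. As $\sN_0=0$, these elements come from $BH$. Their products vanish because $\pi_3BH=\pi_2H=0$. So every functional on $\pi_3(BX)\otimes\R=\sN_1$ comes from some $c\in H^3(BX)$. Its restriction lies in $H^3(BH)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For now, define $\nu$ and $\mathsf{Ob}$ using $H(\G_\bullet;M)$, $H(H;W)$ and $H_\nabla(\G,\phi)$ in place of their infinitesimal counterparts. We show that $H^n(\Phi)=0$ for $n<\nu$ and that $H^\nu(\Phi)\cong\mathsf{Ob}$. The long exact sequence of the cone then gives all the assertions.

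\emph{The filtration.} By Proposition~\ref{cone} and \eqref{conemodel}, $H(\Phi)$ is the cohomology of
\[
F=\Cone\big(\res:C(\G_\bullet;M\otimes\cO_{\G_\bullet})\to C(H;W\otimes\cO_H)\big).
\]
The submodules $\cO_{\le b}$ define a filtration $F_b$ that is finite in each degree, with $F_0$ acyclic. By Lemma~\ref{graded}, $H^n(F_b/F_{b-1})$ is the cohomology in degree $n-b$ of the cone of
\[
\Hom(\widetilde H_bX,C(\G_\bullet;M))\longrightarrow\Hom(\widetilde H_bH,C(H;W)).
\]
Choose complements to $\ker u_b$ and $\im u_b$. This cone then splits into three summands, and Proposition~\ref{cone} gives
\begin{equation}\label{three}
\begin{aligned}
H^n(F_b/F_{b-1})\cong{}&\Hom(\coker u_b,H^{n-b+1}(\G_\bullet;M))\\
&\oplus\Hom(\im u_b,H_\nabla^{n-b}(\G,\phi))\\
&\oplus\Hom(\ker u_b,H^{n-b}(H;W)).
\end{aligned}
\end{equation}
By Lemma~\ref{topology}(2), these groups vanish for $n<\nu$. For $n=\nu$, only the spaces listed in that lemma contribute, and the sum over $b$ is $\mathsf{Ob}$. Hence $H^n(F)=0$ for $n<\nu$, and the sequences
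\[
0\to H^\nu(F_{b-1})\to H^\nu(F_b)\to H^\nu(F_b/F_{b-1})
\]
are exact. We must show that the last map is onto.

\emph{Survival of the lowest terms.} For $b=1$ this holds because $F_0$ is acyclic. Let $b\ge2$. The spaces of Lemma~\ref{topology}(2) that contribute are then finite-dimensional. So each summand of \eqref{three} is spanned by products of a cohomology class and a functional. Given such a functional, choose $c$ as in Lemma~\ref{topology}(3), and let $\theta$ be a cocycle representing $\chi(c)$. Since $\theta$ has total degree $b$, it takes values in $\cO_{\le b}$. Modulo $\cO_{\le b-1}$ it equals $\ev\theta$.

For the first summand, $c$ vanishes on $BH$. By naturality $\res\theta=d\zeta$, where $\zeta$ has degree $b-1$ and so takes values in $\cO_{\le b-1}$. For a cocycle $x\in C(\G_\bullet;M)$, the pair
\[
\big(x\cup\theta,\ -(-1)^{|x|}\res x\cup\zeta\big)
\]
is a cocycle in $F_b$ with image $(x\otimes\ev\theta,0)$. These images span the first summand.

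For the second summand, let $(x,y)$ be a cocycle in $\Cone(\res)$. Then
\[
(x\cup\theta,\ y\cup\res\theta)
\]
is a cocycle in $F_b$ with image $(x\otimes\ev\theta,\ y\otimes u^*\ev\theta)$. These images span the second summand modulo the first.

For the third summand, $\theta\in C(H;\cO_H)$. If $y\in C(H;W)$ is a cocycle, so is $(0,y\cup\theta)\in F_b$. Its image is $(0,y\otimes\ev\theta)$, and these images span the third summand modulo the other two. This proves surjectivity, and so $H^\nu(F)\cong\mathsf{Ob}$.

\emph{Passing to Lie algebras.} By Theorem~\ref{simplicial}, $\VE$ is bijective on cohomology in degrees $\le\ord H(S;L)$. So $H(\G_\bullet;M)$ and $H(H;W)$ have the same orders and lowest terms as their infinitesimal counterparts. The same holds for $H_\nabla(\G,\phi)$ if its order is less than $\nu$, because $\Phi$ is bijective below degree $\nu$. Otherwise both $H_\nabla(\G,\phi)$ and $H_\nabla(\g_1,\phi)$ vanish below degree $\nu$. As $\ord\sQ\ge1$, neither then affects $\nu$ or $\mathsf{Ob}$. The two definitions of $\nu$ and $\mathsf{Ob}$ therefore agree.
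\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $H^0(\g_\bullet;M)\subset\ker\phi$. So in the three cases $\nu$ is at least
\begin{gather*}
\min\{\ord\sN,\ord\sI,\ord\sQ\},\qquad\min\{\ord\sN+1,\ord\sI,\ord\sQ\},\\
\min\{\ord\sN+1,\ord\sQ\},
\end{gather*}
respectively. For a trivial representation, $H^0(\h;W)=W$, $H^0_\nabla(\g_1,\phi)=V$ and $H(\g_\bullet;M)=H(\g_\bullet;\R)\otimes H(M)$. The bounds are therefore attained by the trivial representations on $0:\R\to\R$, on $\R\hookrightarrow\R^2$ and on $0\to\R$. Each bound exceeds $k$ exactly under the stated condition.
\end{proof}

\begin{example}
If $H$ is connected, $i_*$ is bijective and $H(\h;W)=0$, then $\Phi$ is an isomorphism in all degrees. This applies to $SL_n(\R)\hookrightarrow GL_n^+(\R)$ with $W=0$. For $n\ge2$, Theorem~\ref{angulo} applies to this $2$-group only with $k=0$.

The range does depend on the coefficients. For the covering $\R\to S^1$ we have $\sN=\sI=0$ and $\ord\sQ=1$. The trivial representation on $0\to\R$ has $\nu=1$, while that on $\R\to0$ has $\nu=2$.
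\end{example}

\subsection{The relative theorem}

For a compact subgroup $K\subset\Gamma$, let $C(\Lie\Gamma,K;U)$ be the complex of $K$-invariant cochains that vanish when an argument lies in $\Lie K$. For simplicial groups we take total complexes as before.

\begin{proof}[Proof of Theorem~\ref{C}]
In a Lie group with finitely many components, every compact subgroup lies in a maximal one. The maximal ones are conjugate and have contractible coset spaces \cite{Ho}. Choose a maximal compact subgroup $K_H$ of $H$, and a maximal compact subgroup $K_1$ of $\G_1$ containing it. The images of $K_1$ under source and target are compact and contain $K_H$, so they equal $K_H$. Hence $K_G=K_1\cap G$ is $K_H$-invariant and $i(K_G)\subset K_H$. This defines $\mathcal K$.

Since $G$ is normal in $\G_1$, a conjugate of a maximal compact subgroup of $G$ lies in $K_G$. So $K_G$ is maximal. The space $\G_p/\mathcal K_p$ fibres over $\G_{p-1}/\mathcal K_{p-1}$ with fibre $G/K_G$, and is contractible by induction.

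When $K$ is compact and $\Gamma/K$ is contractible, both inclusions
\[
C(\Gamma;U)\longrightarrow\Tot C(\Gamma;\Omega(\Gamma/K,U))\longleftarrow C(\Lie\Gamma,K;U)
\]
are quasi-isomorphisms \cite{vE55,HM,MS}. They are natural in $(\Gamma,K,U)$. The middle term is a subcomplex of $\mathcal A$, and the map \eqref{Psi} restricts to $\VE$ on the left and to the inclusion on the right. Apply this to each $(\G_p,\mathcal K_p,M^p)$, take total complexes, and form the cones of the restriction maps. Proposition~\ref{cone} gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} C. Angulo, \emph{A cohomology theory for Lie 2-algebras}, arXiv:1811.03876.

\bibitem{A2} C. Angulo, \emph{Towards a new cohomology theory for strict Lie 2-groups}, arXiv:2103.05412.

\bibitem{A3} C. Angulo, \emph{A cohomological proof for the integrability of strict Lie 2-algebras}, arXiv:2103.05414.

\bibitem{AC} C. Angulo and M. Cueca, \emph{The van Est homomorphism for strict Lie 2-groups}, arXiv:2405.09969.

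\bibitem{Bo} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. 57 (1953).

\bibitem{BSS} R. Bott, H. Shulman and J. Stasheff, \emph{On the de Rham theory of certain classifying spaces}, Adv. Math. 20 (1976).

\bibitem{CdH} A. Cabrera and M. del Hoyo, \emph{Geometric differentiation of simplicial manifolds}, arXiv:2602.09885.

\bibitem{Cr} M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann. of Math. 60 (1954).

\bibitem{vE53} W. T. van Est, \emph{Group cohomology and Lie algebra cohomology in Lie groups I, II}, Indag. Math. 15 (1953).

\bibitem{vE55} W. T. van Est, \emph{On the algebraic cohomology concepts in Lie groups I, II}, Indag. Math. 17 (1955).

\bibitem{Ho} G. Hochschild, \emph{The Structure of Lie Groups}, Holden-Day, 1965.

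\bibitem{HM} G. Hochschild and G. D. Mostow, \emph{Cohomology of Lie groups}, Illinois J. Math. 6 (1962).

\bibitem{MS} E. Meinrenken and M. A. Salazar, \emph{Van Est differentiation and integration}, arXiv:1906.02080.

\bibitem{MM} J. Milnor and J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem{Nu} J. Nuiten, \emph{Lie algebroids in derived differential topology}, Ph.D. thesis, Utrecht, 2018.

\bibitem{Pa} S. Paoli, \emph{(Co)homology of crossed modules with coefficients in a $\pi_1$-module}, arXiv:math/0306079.

\bibitem{Tr} F. Tr\`eves, \emph{Topological Vector Spaces, Distributions and Kernels}, Academic Press, 1967.

\bibitem{Wa} C. T. C. Wall, \emph{Resolutions for extensions of groups}, Proc. Cambridge Philos. Soc. 57 (1961).

\bibitem{We} C. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\bibitem{Wh} J. H. C. Whitehead, \emph{A certain exact sequence}, Ann. of Math. 52 (1950).

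\end{thebibliography}

\end{document}
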